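\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lk}{\operatorname{lk}}

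\begin{document}
\title{Statistics for towers of rational homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $100\%$ of the Dehn surgeries on any hyperbolic twist knot are exhausted by a tower of finite regular covers, all of which are rational homology spheres. The same holds for every hyperbolic knot whose Alexander polynomial is quadratic and not cyclotomic, provided that a root of this polynomial occurs on the canonical component.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[Problem 3.58]{Kir}, D.~Cooper asked whether there are hyperbolic rational homology $3$-spheres of arbitrarily large injectivity radius. F.~Calegari and N.~Dunfield \cite{CD} found such manifolds among the congruence covers of one arithmetic manifold, assuming the Generalized Riemann Hypothesis and a conjecture on Galois representations. N.~Boston and J.~Ellenberg \cite{BE} removed both assumptions by showing that a pro-$p$ completion of the fundamental group is $p$-adic analytic. These examples lead to the following notion.

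\begin{definition}
A \emph{Calegari--Dunfield tower} over a closed hyperbolic $3$-manifold $M$ is a sequence of finite covers $M\leftarrow M_1\leftarrow M_2\leftarrow\cdots$ such that each $M_i\to M$ is regular, $\bigcap_i\pi_1(M_i)=1$, and each $M_i$ is a rational homology sphere.
\end{definition}

The injectivity radius tends to infinity in such a tower, while the first Betti number stays zero. By contrast, I.~Agol \cite{Ago} proved that the first Betti number is unbounded on the set of all finite covers of $M$. Towers of rational homology spheres with no condition on $\bigcap_i\pi_1(M_i)$ go back to M.~Baker--M.~Boileau--S.~Wang \cite{BBW}. The method of Boston--Ellenberg has been applied to further manifolds in \cite{CD} and \cite{FKR}, including some non-arithmetic ones in \cite{CD}. See \cite{BD} for related work on integer homology spheres.

To our knowledge, the published towers were all certified by a separate computation for each base manifold. This leaves open whether they are rare or typical. Dehn surgery provides natural families in which to ask. For a hyperbolic knot $K$ and coprime integers $a,b$, let $M_{a,b}$ be the result of $a/b$-surgery on $K$, and order these manifolds by $|a|+|b|$.

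\begin{question}\label{question}
For what proportion of the pairs $(a,b)$ is there a Calegari--Dunfield tower over $M_{a,b}$?
\end{question}

We know of no earlier result showing this proportion to be positive for any knot. In Theorem \ref{thm:main} we prove that it is $100\%$ for every knot satisfying Hypothesis \ref{hyp}, and in particular for every hyperbolic twist knot. For the figure-eight knot we also obtain an explicit result, Theorem \ref{thm:eight}. It shows, for instance, that $M_{a,1}$ has a Calegari--Dunfield tower for every $a\geq5$ prime to $6$. We do not answer Question \ref{question} for arbitrary knots (see Remark \ref{rem:limits}).

The proof has three steps.
\begin{enumerate}
\item We give a criterion at the bottom of a $p$-adic tower which forces the Betti number to vanish in every layer. It asks that the holonomy of $M_{a,b}$ be reducible modulo a prime $\p$, and that $\p$ divide none of three fixed linear forms in $a,b$. This follows the strategy of \cite{BE}, though our pro-$p$ groups have two generators and are not powerful.
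\item We show that the primes of reducibility, counted with multiplicity, are abundant. The difficulty is that the Dehn filling equation has many solutions, and only the Galois conjugates of the holonomy are known to be faithful. A height inequality lets us work with that one Galois orbit, with no need to know whether the equation is irreducible.
\item We show that, on average, the primes excluded by the criterion account for little of this abundance.
\end{enumerate}
The second step combines the variational principle of Szpiro--Ullmo--Zhang \cite{SUZ} with a bound for linear forms in logarithms, as Baker--Ih--Rumely \cite{BIR} combine equidistribution with such bounds for torsion points. The influence of Alexander roots on the arithmetic of Dehn surgeries was studied by Chinburg--Reid--Stover \cite{CRS}. Lehmer-type bounds were applied to trace fields of Dehn fillings by Garoufalidis--Jeon \cite{GJ}.

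\emph{Organization:} There are six sections. Section \ref{sec:background} fixes notation and states the results on heights that we need. Section \ref{sec:prop} contains the group theory. In Section \ref{sec:fixed} we fix a slope and study its primes of reducibility. In Section \ref{sec:vary} we let the slope vary and prove the main theorem. Section \ref{sec:eight} treats the figure-eight knot.

\section{Background and Preliminaries}\label{sec:background}

\subsection{}
Let $K$ be a knot with hyperbolic complement in an integer homology $3$-sphere. Let $W$ be its exterior, $\Gamma=\pi_1(W)$, and $\mu,\lambda\in\Gamma$ a meridian and longitude. Write $\lk:\Gamma\to\Z$ for the abelianization, with $\lk(\mu)=1$. The fundamental group of $M_{a,b}$ is
\[
\pi_{a,b}=\Gamma/\langle\!\langle\mu^a\lambda^b\rangle\!\rangle,
\]
and its abelianization is $\Z/a$. We always assume that $a\neq0$.

Let $\Delta(T)$ be the Alexander polynomial. A $\Z[T^{\pm1}]$-module $A$ is a $\Gamma$-module through $\lk$. If $T-1$ is invertible on $A$, then inflation--restriction gives
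\begin{equation}\label{eq:alex}
H^1(\Gamma,A)=\operatorname{Hom}_{\Z[T^{\pm1}]}(\Gamma'/\Gamma'',A).
\end{equation}
For a field $F$ and $\zeta\in F^\times$, let $F_\zeta$ be the line on which $T$ acts by $\zeta$. The Alexander module $\Gamma'/\Gamma''$ has a square presentation matrix with determinant $\Delta$. Hence, for $\zeta\neq1$, the space $H^1(\Gamma,F_\zeta)$ is zero if $\Delta(\zeta)\neq0$, and is a line if $\zeta$ is a simple root of $\Delta$ in $F$.

Let $X_0$ be a \emph{canonical component}, i.e., an irreducible component of the $\SL_2(\C)$-character variety of $\Gamma$ containing a lift of the complete hyperbolic structure. It is a curve. By Thurston's Dehn surgery theorem \cite{Thu}, the following hold for all but finitely many $(a,b)$: the manifold $M_{a,b}$ is hyperbolic, the core of the filling torus is a closed geodesic, and the holonomy of $M_{a,b}$ lifts to a representation of $\Gamma$ whose character lies on $X_0$. In Sections \ref{sec:fixed} and \ref{sec:vary} we discard the finitely many exceptions.

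\begin{hypothesis}\label{hyp}
The knot $K$ satisfies the following conditions.
\begin{enumerate}
\item The polynomial $\Delta$ has degree two and is not $\pm(T^2-T+1)$.
\item The curve $X_0$ contains the character $\chi_0(\gamma)=m_0^{\lk\gamma}+m_0^{-\lk\gamma}$ for some $m_0$ such that $\alpha:=m_0^2$ is a root of $\Delta$.
\end{enumerate}
\end{hypothesis}

Since $\Delta$ is symmetric and $\Delta(1)=\pm1$, the first condition implies that its roots $\alpha,\alpha^{-1}$ are distinct and are not roots of unity. Heusener--Porti--Su\'arez \cite{HPS} proved that the character $\chi_0$ attached to a simple root of $\Delta$ is a limit of irreducible characters. So the second condition is automatic when $X_0$ is the only component containing irreducible characters.

\begin{example}\label{ex:twist}
For distinct non-zero integers $i,j$, the double twist knot $J(2i,2j)$ is hyperbolic, with Alexander polynomial $ijT^2+(1-2ij)T+ij$. Macasieb--Petersen--van Luijk \cite{MPL} proved that its irreducible characters lie on a single irreducible curve. These knots therefore satisfy Hypothesis \ref{hyp}. Up to mirror image, the hyperbolic twist knots are those with $i=1$.
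\end{example}

\subsection{}
We write $h$ for the absolute logarithmic Weil height.

\begin{fact}\label{fact:dioph}
Let $\gamma$ be a non-zero algebraic number of degree $d$ which is not a root of unity.
\begin{enumerate}
\item \textup{(Dobrowolski \cite{Dob})} For each $\epsilon>0$, we have $h(\gamma)\gg_\epsilon d^{-1-\epsilon}$.
\item \textup{(Langevin, Mignotte \cite{Mig}; see \cite[Chapter 15]{Mas})} The proportion of the complex conjugates of $\gamma$ whose argument lies in a given interval of length $s$ is
\[
\ll s+h(\gamma)^{1/3}+(d^{-1}\log 2d)^{1/3}.
\]
\item \textup{(Baker \cite[Theorem 3.1]{Bak})} There is a constant $C=C(\gamma)$ such that $|\gamma^j-1|\geq(2|j|)^{-C}$ for all integers $j\neq0$, in every complex embedding.
\end{enumerate}
\end{fact}

\begin{fact}[Bombieri--Masser--Zannier {\cite[Theorem 1]{BMZ}}]\label{fact:bmz}
Suppose that an irreducible curve in $\mathbb{G}_m^2$ over $\overline\Q$ is not a translate of a subtorus. Then its points with multiplicatively dependent coordinates have bounded height.
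\end{fact}

In the next statement, heights and intersection numbers are normalized so as to be independent of the ground field.

\begin{fact}\label{fact:zhang}
Let $\overline L$ and $\overline N$ be ample line bundles with semipositive adelic metrics on a smooth projective curve over a number field.
\begin{enumerate}
\item \textup{(Zhang \cite[Theorem 1.10]{Zha})} For each $c<\overline L^2/(2\deg L)$, only finitely many algebraic points $P$ satisfy $h_{\overline L}(P)<c$.
\item If $s$ is a non-zero section of $N$ of norm at most $1$ everywhere, at every place, then $\overline L\cdot\overline N\geq h_{\overline L}(\operatorname{div}s)$.
\end{enumerate}
\end{fact}

In the second statement, the difference of the two sides is a sum of integrals of $-\log\|s\|_v$ against the positive curvature measures of $\overline L$; see \cite{CT}. By homogeneity, the first statement also applies to positive rational combinations of such bundles.

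\section{The pro-$p$ completion}\label{sec:prop}

In this section, we reduce the existence of a tower to the vanishing of a cohomology group modulo $p$. We write $\gamma_i$ for the terms of the lower central series.

\subsection{}
We begin with two general statements.

\begin{lemma}\label{lem:res}
Let $p$ be odd, $\Lambda$ a finitely generated group, and $\rho:\Lambda\to\SL_2(\overline\Q_p)$ an irreducible representation with integral traces. Suppose that $\tr\rho\equiv2\varepsilon$ modulo the maximal ideal, for some homomorphism $\varepsilon:\Lambda\to\{\pm1\}$. Then the image of $\Lambda$ in $\PGL_2(\overline\Q_p)$ is residually $p$.
\end{lemma}

\begin{proof}
After twisting by $\varepsilon$, we may assume that $\varepsilon=1$. The representation is defined over a finite extension $E$ of $\Q_p$. Its image spans $M_2(E)$ and has integral traces, so it spans an order over $\cO_E$. We may therefore conjugate it into $\SL_2(\cO_E)$. Every element of the image has unipotent reduction, so the image lies in a pro-$p$ group. That group does not contain $-1$, and hence injects into $\PGL_2(E)$.
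\end{proof}

\begin{proposition}\label{prop:criterion}
Let $M$ be a closed orientable hyperbolic $3$-manifold, $\Pi$ a normal subgroup of finite index in $\pi_1(M)$, and $p\geq5$ a prime. Let $G$ be the pro-$p$ completion of $\Pi$. Assume that
\begin{enumerate}
\item $\Pi$ is residually $p$,
\item $G$ is generated by two elements, and $\gamma_3(G)\subset G^p\gamma_4(G)$.
\end{enumerate}
Then there is a Calegari--Dunfield tower over $M$.
\end{proposition}

\begin{proof}
Let $x,y$ generate $G$ and put $z=[x,y]$. Consider the Zassenhaus filtration $G_r=\prod_{ip^j\geq r}\gamma_i(G)^{p^j}$. The sum $\bigoplus_r G_r/G_{r+1}$ is a restricted Lie algebra generated in degree one \cite[Chapters 11 and 12]{DDMS}. Since $p\geq5$, we have $G_3=G^p\gamma_3(G)=G^p\gamma_4(G)=G_4$. The ordinary Lie algebra generated by the classes of $x,y$ is therefore spanned by the classes of $x,y,z$. By Jacobson's formula, the restricted Lie algebra is spanned by the iterated $p$-th powers of these three classes.

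Thus each $G_r/G_{r+1}$ is generated by powers of $x$, $y$ and $z$. It is also central in $G/G_{r+1}$. Induction on $r$ and compactness now give
\[
G=\overline{\langle x\rangle}\;\overline{\langle y\rangle}\;\overline{\langle z\rangle}.
\]
A pro-$p$ group which is a finite product of procyclic subgroups has finite rank \cite[Theorem 3.17]{DDMS}, so $G$ is $p$-adic analytic. Let $U$ be an open normal uniform subgroup, of index $p^i$. The group $G/U^{p^j}$ has order at least $p^{j\dim G}$, and is a product of three cyclic groups of order at most $p^{i+j}$. Letting $j\to\infty$, we find that $\dim G\leq3$.

By the first assumption $G$ contains $\Pi$, so $G$ is not virtually solvable. Its Lie algebra is then non-solvable of dimension at most three, and hence simple. It follows that no open subgroup of $G$ surjects onto $\Z_p$.

Put $\Pi_r=\Pi\cap G_r$. These subgroups are characteristic in $\Pi$, hence normal in $\pi_1(M)$, and they intersect trivially. As $\Pi_r$ is normal of $p$-power index in $\Pi$, its pro-$p$ completion is $G_r$. Therefore $\Pi_r$ does not surject onto $\Z$, and the corresponding cover is a rational homology sphere.
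\end{proof}

\subsection{}
From here until the end of Section \ref{sec:vary}, we assume Hypothesis \ref{hyp}. Let $k$ be a number field containing $m_0$, and let $B\subset\PGL_2$ be the upper triangular subgroup. For $\beta\in\{\alpha,\alpha^{-1}\}$, choose a cocycle $\xi_\beta$ which spans $H^1(\Gamma,k_\beta)$ and vanishes at $\mu$. It defines a non-abelian representation
\[
\rho_\beta:\Gamma\to B(k),\qquad
\gamma\mapsto\begin{pmatrix}\beta^{\lk\gamma}&\xi_\beta(\gamma)\\0&1\end{pmatrix}.
\]
Since $\lambda$ commutes with $\mu$, we have $\rho_\beta(\lambda)=1$. Let $\g_\beta$ be $\mathfrak{sl}_2(k)$ with the adjoint action through $\rho_\beta$. The meridian acts on the standard basis $E_+,E_0,E_-$ with eigenvalues $\beta,1,\beta^{-1}$. The following computation is due to Heusener--Porti--Su\'arez \cite{HPS}; we include the short proof.

\begin{lemma}\label{lem:hps}
The space $H^1(\Gamma,\g_\beta)$ is a line, and it injects into
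\[
H^1(\langle\mu,\lambda\rangle,\g_\beta)=\operatorname{Hom}(\Z^2,kE_0).
\]
\end{lemma}

\begin{proof}
The submodule $\mathfrak b=kE_+\oplus kE_0$ is an extension of $k$ by $k_\beta$, whose class is a non-zero multiple of $\xi_\beta$. So the connecting map $H^0(\Gamma,k)\to H^1(\Gamma,k_\beta)$ is onto. The next connecting map sends the generator $\lk$ of $H^1(\Gamma,k)$ to a non-zero multiple of $\lk\cup\,\xi_\beta$. Up to a non-zero scalar, this cup product is the obstruction to lifting $\xi_\beta$ to a class with values in $k[T]/(T-\beta)^2$. By \eqref{eq:alex} there is no such lift, because $\beta$ is a simple root. Hence $H^1(\Gamma,\mathfrak b)=0$, and $H^1(\Gamma,\g_\beta)$ injects into the line $H^1(\Gamma,k_{\beta^{-1}})$.

The module $\g_\beta$ is self-dual. By Poincar\'e duality, the image of $H^1(W,\g_\beta)$ in the plane $H^1(\partial W,\g_\beta)$ is a line. Both claims follow.
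\end{proof}

Fix a cocycle $c_\beta$ spanning $H^1(\Gamma,\g_\beta)$, and let $\vartheta_\beta(a,b)$ be the coefficient of $E_0$ in $c_\beta(\mu^a\lambda^b)$. By Lemma \ref{lem:hps}, this is a non-zero linear form in $(a,b)$.

For a prime $\p$ of $k$, write $\F_\p$ for its residue field and $p$ for its residue characteristic. There is a finite set $S$ of primes such that, for $\p\notin S$ and both values of $\beta$:
\begin{itemize}
\item $p\geq5$, the number $\alpha$ is a unit at $\p$, and $\xi_\beta$ and $c_\beta$ are $\p$-integral;
\item the reduction of $\Delta$ is quadratic, with distinct roots $\alpha^{\pm1}$;
\item the reduction $\bar\rho_\beta$ is non-abelian, and the reduction of $c_\beta$ spans $H^1(\Gamma,\operatorname{Ad}\bar\rho_\beta)$.
\end{itemize}
For the last point, note that $H^1$ is computed from a finite presentation of $\Gamma$ by two matrices over $k$, whose ranks are unchanged modulo almost all primes.

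\begin{proposition}\label{prop:cubic}
Let $\p\notin S$, and suppose that
\[
\alpha^a\equiv1\pmod\p,\qquad
\p\nmid a\,\vartheta_\alpha(a,b)\,\vartheta_{\alpha^{-1}}(a,b).
\]
Let $d$ be the order of $\alpha$ modulo $\p$, and let $\Pi$ be the kernel of $\pi_{a,b}\to\Z/d$. Then the pro-$p$ completion $G$ of $\Pi$ is generated by two elements, and $\gamma_3(G)\subset G^p\gamma_4(G)$.
\end{proposition}

\begin{proof}
Write $\pi=\pi_{a,b}$ and $F=\F_\p$. We have $d\mid a$ and $p\nmid d$, and $F$ contains the $d$-th roots of unity. By Shapiro's lemma,
\[
H^1(\Pi,F)=\bigoplus_{\zeta^d=1}H^1(\pi,F_\zeta).
\]
The summand with $\zeta=1$ vanishes, because $p\nmid a$. Each of the others injects into $H^1(\Gamma,F_\zeta)$. So the only possible eigenvalues of $\mu$ on $H_1(\Pi,F)$ are $\alpha^{\pm1}$, each with multiplicity at most one. In particular, $G$ is generated by two elements.

Suppose that the finite group $\bar G=G/G^p\gamma_4(G)$ has $\gamma_3(\bar G)\neq1$. It is the quotient of $\Pi$ by a characteristic subgroup. By the Schur--Zassenhaus theorem, the quotient of $\pi$ by that subgroup is $\bar G\rtimes\langle\tau\rangle$, where $\tau$ has order $d$ and has the same image as $\mu$ in $\Z/d$. Since $\bar G$ has exponent $p$ and class $3<p$, the Lazard correspondence \cite[Chapter 10]{Khu} gives $\bar G=\exp\n$ for a Lie algebra $\n$ of class three over $\F_p$, with an action of $\tau$.

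The algebra $\n\otimes F$ is generated by two eigenvectors of $\tau$. We may name them $x,y$, with eigenvalues $\beta,\beta^{-1}$, in such a way that $[x,[x,y]]\neq0$. The central element $[y,[x,y]]$ lies in the $\beta^{-1}$-eigenspace, whereas $[x,[x,y]]$ lies in the $\beta$-eigenspace. Hence the quotient of $\n\otimes F$ by $F[y,[x,y]]$ has basis $x$, $y$, $[x,y]$, $[x,[x,y]]$. The last three vectors span an abelian ideal. Identify this ideal with the vector space $\mathfrak{sl}_2(F)$ by sending them to $E_-$, $E_0$, $-2E_+$. Then $x$ acts on it as $\operatorname{ad}E_+$, and $\tau$ acts as $\operatorname{Ad}\operatorname{diag}(\beta,1)$. Exponentiating, we obtain a homomorphism
\[
\pi\longrightarrow\mathfrak{sl}_2(F)\rtimes B(F),\qquad\gamma\mapsto(c(\gamma),\rho(\gamma)).
\]

The $x$-coordinate and the $y$-coordinate are both non-zero homomorphisms $\Pi\to F$. The first shows that $\rho$ is non-abelian. Its diagonal character is $\beta^{\lk}$ and $H^1(\Gamma,F_\beta)$ is a line, so $\rho$ is conjugate to $\bar\rho_\beta$ under $B(F)$. The second shows that the cocycle $c$ is not a coboundary, since the $E_-$-coordinate of a coboundary vanishes on $\Pi$.

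After conjugation, $c$ is therefore cohomologous on $\Gamma$ to a non-zero multiple of $c_\beta\bmod\p$. The element $\mu^a\lambda^b$ is trivial in $\pi$, so both $c$ and all coboundaries vanish on it. This gives $\vartheta_\beta(a,b)\equiv0\pmod\p$, a contradiction.
\end{proof}

\section{Results for a fixed slope and varying prime $\p$}\label{sec:fixed}

In this section, we find primes at which the first assumption of Proposition \ref{prop:criterion} holds. Implied constants may depend on $K$ and on the fixed choices made below, but not on the slope. We put $H=|a|+|b|$.

\subsection{}
Adjoin to the function field of $X_0$ the eigenvalues $m,\ell$ of $\mu,\lambda$ on a common eigenvector, and let $C$ be the corresponding smooth projective curve. Each $\gamma\in\Gamma$ gives a trace function $I_\gamma$ on $C$, and $I_{\mu^i\lambda^j}=m^i\ell^j+m^{-i}\ell^{-j}$. The functions $I_\gamma$, $m^{\pm1}$ and $\ell^{\pm1}$ are regular at all points above $X_0$. Set
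\[
u=m^2,\qquad w=\ell^2.
\]
Choose $Q\in C$ above $\chi_0$. Replacing $m_0$ by its inverse if necessary, we have $u(Q)=\alpha$ and $w(Q)=1$. We take the field $k$ of Section \ref{sec:prop} so large that $C$, $Q$ and all these functions are defined over it, and put $n=[k:\Q]$.

For each slope, choose a point $P=P_{a,b}$ of $C$ above the holonomy character of $M_{a,b}$. The function $u^aw^b$ equals $1$ at $P$ and $\alpha^a\neq1$ at $Q$. So $P$ is algebraic and different from $Q$. Let $\Omega$ be the set of its conjugates over $k$, and put $D=\#\Omega$. Every point of $\Omega$ comes from a Galois conjugate of the holonomy, and hence from a faithful projective representation of $\pi_{a,b}$.

Choose integers $r,s$ with $as-br=1$, and set $t=(u^rw^s)(P)\in k(P)$. Then
\begin{equation}\label{eq:t}
(u^iw^j)(P)=t^{aj-bi}\qquad(i,j\in\Z).
\end{equation}
The element $\mu^r\lambda^s$ represents the core geodesic, so $t$ is not a root of unity. In particular, different slopes give different points $P$.

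\begin{lemma}\label{lem:t}
We have $h(t)\ll H^{-1}$, and $D\gg_\epsilon H^{1-\epsilon}$ for each $\epsilon>0$.
\end{lemma}

\begin{proof}
Suppose that $u^iw^j$ is constant on $C$. The constant is $1$, since $u=w=1$ above the complete structure. Evaluating at $Q$ gives $i=0$, and then \eqref{eq:t} gives $j=0$. So Fact \ref{fact:bmz} applies to the image of $(u,w)$, and $h(u(P))+h(w(P))=Hh(t)$ is bounded. The degree of $t$ is at most $nD$, so the second claim follows from Fact \ref{fact:dioph}(1).
\end{proof}

\subsection{}
For each place $v$ of $k$, let $n_v$ be its local degree. Fix an absolute value $|\cdot|_v$ on $\overline k$ which lies above $v$ and restricts to a standard absolute value on $\Q$. By Riemann--Roch, there is a function $\psi\in k(C)$ with polar divisor $eQ$ for some $e\geq1$. We use $|\psi|_v$ to measure proximity to $Q$.

Suppose that $g\in k(C)$ vanishes at $Q$. The non-leading coefficients of its characteristic polynomial over $k(\psi)$ are rational functions of $\psi$ vanishing at infinity. So for each prime $\p$ there is a power $R_\p\geq1$ of $p$, with $R_\p=1$ for almost all $\p$, such that $|g|_\p<1$ on the set
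\[
U_\p=\{P'\in C(\overline k):|\psi(P')|_\p>R_\p\}.
\]
Finitely many trace functions generate all the others as a ring \cite[Proposition 1.4.1]{CS}. We fix numbers $R_\p$ which work for $g=u/\alpha-1$, for $g=w-1$, and for $g=I_\gamma-I_\gamma(Q)$ with $I_\gamma$ any of these generators.

\begin{definition}
A prime $\p$ of $k$ is \emph{Eisenstein} for $(a,b)$ if $\Omega$ meets $U_\p$. For any prime $\p$, its \emph{weight} is
\[
\omega_\p(a)=\max\{0,\ord_\p(\alpha^a-1)\}\cdot\log\#\F_\p.
\]
\end{definition}

If $\p$ is Eisenstein, then at a point of $\Omega\cap U_\p$ the number $\alpha^{-a}=(u/\alpha)^aw^b$ is congruent to $1$. Thus $\alpha$ is a unit at $\p$, and $\alpha^a\equiv1\pmod\p$. We can now state the criterion.

\begin{theorem}\label{thm:criterion}
Suppose that some prime $\p\notin S$ is Eisenstein for $(a,b)$ and does not divide $a\,\vartheta_\alpha(a,b)\,\vartheta_{\alpha^{-1}}(a,b)$. Then there is a Calegari--Dunfield tower over $M_{a,b}$.
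\end{theorem}

\begin{proof}
Let $d$ and $\Pi$ be as in Proposition \ref{prop:cubic}, and let $\Lambda$ be the preimage of $\Pi$ in $\Gamma$. A point of $\Omega\cap U_\p$ gives a representation $\rho:\Gamma\to\SL_2(\overline\Q_p)$ which is Galois conjugate to a lift of the holonomy. Its restriction to $\Lambda$ is irreducible, with projective image $\Pi$.

By the choice of $R_\p$, the character of $\rho$ is integral and congruent to $\chi_0$. As $m_0^{2d}\equiv1$, the character $m_0^{\lk}$ reduces on $\Lambda$ to a homomorphism into $\{\pm1\}$. Lemma \ref{lem:res} shows that $\Pi$ is residually $p$. The result now follows from Propositions \ref{prop:cubic} and \ref{prop:criterion}.
\end{proof}

\subsection{}
It remains to produce Eisenstein primes. Let $R\geq1$ be a parameter, and set $R_v=R$ for every archimedean place $v$. Define
\[
\kappa_v(P)=\frac1D\sum_{P'\in\Omega}\log^+\frac{|\psi(P')|_v}{R_v},
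\qquad
h_R(P)=\frac1n\sum_v n_v\,\kappa_v(P).
\]
We first bound $h_R(P)$ from below, and then bound the local terms from above.

\begin{lemma}\label{lem:global}
There is a constant $c>0$ with the following property. For each $R\geq1$ and $0<\eta<1$, all but finitely many slopes with $|a|\geq\eta H$ satisfy $h_R(P)\geq c\eta$.
\end{lemma}

\begin{proof}
On the bundle $\cO(1)$ over $\mathbb{P}^1$, consider the semipositive adelic metric
\[
\|s\|_v=\frac{|s(x_0,x_1)|_v}{\max\{|x_0|_v,\,|x_1|_v/R_v\}}.
\]
Let $\overline N$ be its pullback by $(1:\psi)$. The associated height at $P$ is $h_R(P)$. The section $x_0$ of $N$ has divisor $eQ$ and norm at most $1$ everywhere.

Let $(i,j)$ be a non-zero integer vector, put $J=|i|+|j|$, and suppose that $|i|\geq\eta J$. Let $\overline L$ be the pullback of $\cO(1)$, with its standard metric, by the non-constant function $u^iw^j$. Then $\overline L^2=0$, and Fact \ref{fact:zhang}(2) gives
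\[
\overline L\cdot\overline N\geq e\,h(\alpha^i)\geq e\eta J\,h(\alpha).
\]
Choose a rational number $0<\epsilon\leq1$ with $\epsilon|\overline N^2|\leq e\eta h(\alpha)$. This choice is independent of $(i,j)$. The combination $\overline E=J^{-1}\overline L+\epsilon\overline N$ satisfies
\[
\overline E^2\geq\epsilon e\eta h(\alpha),\qquad\deg E\leq C_0:=\deg u+\deg w+e.
\]
Set $c=eh(\alpha)/(6C_0)$, which is positive because $\alpha$ is not a root of unity. By Fact \ref{fact:zhang}(1) and \eqref{eq:t}, all but finitely many slopes satisfy
\begin{equation}\label{eq:zhang}
\frac{|aj-bi|}{J}\,h(t)+\epsilon\,h_R(P)\geq2\epsilon c\eta.
\end{equation}

By Lemma \ref{lem:t}, the first term is $\ll|aj-bi|/(HJ)$. It is therefore at most $\epsilon c\eta$ when the vectors $(a,b)/H$ and $(i,j)/J$ are close enough. By compactness, there is a finite set of vectors $(i,j)$ as above such that every slope with $|a|\geq\eta H$ is close enough to one of them. We conclude by applying \eqref{eq:zhang} to each member of this set.
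\end{proof}

\begin{lemma}\label{lem:arch}
Let $v$ be archimedean. If $R$ and $H$ are large, then
\[
\kappa_v(P)\ll R^{-1/(18e)}+H^{-1/18}\log H,
\]
where the implied constant is independent of $R$.
\end{lemma}

\begin{proof}
Let $A(\delta)$ be the proportion of points $P'\in\Omega$ with $|\psi(P')|_v>\delta^{-e}$. It is non-decreasing in $\delta$, and
\begin{equation}\label{eq:layer}
\kappa_v(P)=e\int_0^{R^{-1/e}}A(\delta)\,\frac{d\delta}{\delta}.
\end{equation}
For $\delta$ below a fixed constant $\delta_0<1$, the points counted by $A(\delta)$ lie within $O(\delta)$ of $Q$. At such points,
\begin{equation}\label{eq:near}
u(P')=\alpha\exp(O(\delta)),\qquad w(P')=\exp(O(\delta)).
\end{equation}

First, suppose that $H^{-1}\leq\delta\leq\delta_0$, and put $Y=\delta^{-1/2}\leq H^{1/2}$. Dirichlet's approximation theorem gives a non-zero integer vector $(i,j)$ with $|i|+|j|\ll Y$ and $|aj-bi|\leq H/Y$. Since $(a,b)$ is primitive and $H$ is large, $aj-bi\neq0$. So $\gamma=(u^iw^j)(P)=t^{aj-bi}$ is not a root of unity, and $h(\gamma)\ll Y^{-1}$ by Lemma \ref{lem:t}. By Fact \ref{fact:dioph}(1), its degree is $\gg Y^{1/2}$.

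As $P'$ runs over $\Omega$, the values $(u^iw^j)(P')$ run evenly over the conjugates of $\gamma$ over $k$. These make up at least $1/n$ of its conjugates over $\Q$. By \eqref{eq:near}, the points counted by $A(\delta)$ give values whose arguments lie in one interval of length $O(Y\delta)$. Fact \ref{fact:dioph}(2) now yields
\[
A(\delta)\ll Y\delta+Y^{-1/9}\ll\delta^{1/18}.
\]

Next, suppose that $\delta<H^{-1}$. Then $A(\delta)\leq A(H^{-1})\ll H^{-1/18}$. If $A(\delta)\neq0$, then \eqref{eq:near} and the relation $(u^aw^b)(P')=1$ give $|\alpha^{-a}-1|_v\ll H\delta$. By Fact \ref{fact:dioph}(3), this forces $\delta\geq H^{-C_1}$ for a constant $C_1$. Inserting these bounds into \eqref{eq:layer} proves the lemma.
\end{proof}

\begin{lemma}\label{lem:finite}
If $\p$ is not Eisenstein, then $\kappa_\p(P)=0$. If $\p$ is Eisenstein, then
\[
n_\p D\,\kappa_\p(P)\leq e\,\omega_\p(a).
\]
\end{lemma}

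\begin{proof}
The first claim is immediate. Suppose that $\p$ is Eisenstein and put $f=u^aw^b-1$. Since $\alpha^a\equiv1$, we have $|f|_\p<1$ on $U_\p$. Let $\Phi$ be the norm of $f$ from $k(C)$ to $k(\psi)$, regarded as a rational function of $y=1/\psi$. On the disc $|y|_\p<R_\p^{-1}$ it has no poles and satisfies $|\Phi|_\p<1$. Moreover $\Phi(0)=(\alpha^a-1)^e$.

Let $y_1,\dots,y_q$ be the zeros of $\Phi$ in this disc, with multiplicity. Factoring $\Phi$ into linear factors shows that
\[
|\Phi(y)|_\p=|\Phi(0)|_\p\prod_i|y/y_i|_\p
\]
when $|y|_\p$ is slightly less than $R_\p^{-1}$. Letting $|y|_\p\to R_\p^{-1}$, we obtain
\[
\sum_i\log\frac1{R_\p|y_i|_\p}\leq e\log\frac1{|\alpha^a-1|_\p}.
\]
Every $P'\in\Omega\cap U_\p$ is a zero of $f$, and so contributes its own entry $1/\psi(P')$ to the list of the $y_i$. Hence the left side is at least $D\kappa_\p(P)$. Multiplying by $n_\p$ gives the claim.
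\end{proof}

Combining the three lemmas gives the main result of this section.

\begin{theorem}\label{thm:mass}
Let $0<\eta<1$ and $\epsilon>0$. For all but finitely many slopes with $|a|\geq\eta H$,
\[
\sum_{\p\ \mathrm{Eisenstein}}\omega_\p(a)\gg_{\eta,\epsilon}H^{1-\epsilon}.
\]
\end{theorem}

\begin{proof}
The constant $c$ of Lemma \ref{lem:global} does not depend on $R$. By Lemma \ref{lem:arch}, we can fix $R$ so that the archimedean places contribute at most $c\eta/2$ to $h_R(P)$ for all large $H$. Apart from finitely many slopes, the finite places then contribute at least $c\eta/2$. By Lemma \ref{lem:finite}, the sum in the statement is at least $c\eta nD/(2e)$. Now apply Lemma \ref{lem:t}.
\end{proof}

\section{Results for varying slope}\label{sec:vary}

We now show that, for most slopes, the primes excluded in Theorem \ref{thm:criterion} have too little weight to account for the sum in Theorem \ref{thm:mass}. We need two bounds for the weights. The first is
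\begin{equation}\label{eq:total}
\sum_\p\omega_\p(a)\leq n\,h(\alpha^a-1)\ll|a|.
\end{equation}
For the second, suppose that $\omega_\p(a)>0$. Let $d_\p$ be the order of $\alpha$ modulo $\p$, so that $d_\p\mid a$. If $p$ is odd and unramified in $k$, then $\ord_\p(\alpha^a-1)=\ord_\p(\alpha^{d_\p}-1)+\ord_p(a)$. For each of the finitely many other primes, the $\p$-adic logarithm gives $\ord_\p(\alpha^a-1)\leq\ord_\p(a)+O(1)$. Applying \eqref{eq:total} to $d_\p$, we obtain, uniformly in $\p$,
\begin{equation}\label{eq:single}
\omega_\p(a)\ll d_\p+\log|a|.
\end{equation}

Put $\theta=1/(2n+2)$, and let $X$ be large.

\begin{definition}
A prime $\p$ is \emph{bad} for $(a,b)$ if $p\leq X^\theta$, or if $\p$ divides $a\,\vartheta_\alpha(a,b)\,\vartheta_{\alpha^{-1}}(a,b)$. Let $\mathcal B(a,b)$ be the sum of $\omega_\p(a)$ over the bad primes.
\end{definition}

\begin{lemma}\label{lem:bad}
We have
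\[
\sum_{0<|a|\leq X}\ \sum_{|b|\leq X}\mathcal B(a,b)\ll X^{3-\theta}.
\]
\end{lemma}

\begin{proof}
There are three kinds of bad primes.

\emph{Case 1:} $p\leq X^\theta$. There are at most $nX^\theta$ such primes, and $d_\p\leq p^n\leq X^{n\theta}$. By \eqref{eq:single}, they contribute $\ll X^{(n+1)\theta}=X^{1/2}\leq X^{1-\theta}$ to each $\mathcal B(a,b)$.

\emph{Case 2:} $p>X^\theta$ and $p\mid a$. There are at most $n/\theta$ such primes. If the weight of $\p$ is positive, then $pd_\p\mid a$, so $d_\p\leq X^{1-\theta}$. By \eqref{eq:single}, these primes contribute $\ll X^{1-\theta}$ to each $\mathcal B(a,b)$.

\emph{Case 3:} $p>X^\theta$, $p\nmid a$, and $\p\mid\vartheta_\beta(a,b)$. As $X$ is large, the non-zero coefficients of $\vartheta_\beta$ are units at $\p$. If the coefficient of $b$ is zero, this case cannot occur. Otherwise, for given $a$ and $\p$, the integer $b$ is confined to one class modulo $p$. That leaves $\ll X^{1-\theta}$ values of $b$. By \eqref{eq:total}, the sum over $b$ and $\p$ is $\ll X^{2-\theta}$ for each $a$.
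\end{proof}

\begin{theorem}\label{thm:main}
Let $K$ be a hyperbolic knot in an integer homology $3$-sphere which satisfies Hypothesis \ref{hyp}. Let $\mathcal S(X)$ be the set of coprime pairs $(a,b)$ with $|a|+|b|\leq X$. Let $\mathcal T(X)$ be the subset for which $M_{a,b}$ is hyperbolic and has a Calegari--Dunfield tower. Then
\[
\lim_{X\to\infty}\frac{\#\mathcal T(X)}{\#\mathcal S(X)}=1.
\]
In particular, this holds for every hyperbolic twist knot, and for every double twist knot $J(2i,2j)$ with $i,j$ distinct and non-zero.
\end{theorem}

\begin{proof}
Fix $0<\eta<1$. For large $X$, the number of pairs in $\mathcal S(X)$ with $|a|<\eta X$ is $O(\eta X^2)$.

Consider a pair in $\mathcal S(X)\setminus\mathcal T(X)$ with $|a|\geq\eta X$. It satisfies $|a|\geq\eta H$ and $H\geq\eta X$. If $X$ is large, it is not among the finitely many exceptions to Thurston's theorem or to Theorem \ref{thm:mass}, and all primes in $S$ are bad. By Theorem \ref{thm:criterion}, every Eisenstein prime for this pair is bad. Theorem \ref{thm:mass}, with $\epsilon=\theta/2$, then gives
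\[
\mathcal B(a,b)\gg_\eta X^{1-\theta/2}.
\]
By Lemma \ref{lem:bad}, there are $\ll_\eta X^{2-\theta/2}$ such pairs. Since $\#\mathcal S(X)\gg X^2$, we conclude that
\[
\limsup_{X\to\infty}\frac{\#(\mathcal S(X)\setminus\mathcal T(X))}{\#\mathcal S(X)}\ll\eta.
\]
Letting $\eta\to0$ proves the first assertion. The second follows from Example \ref{ex:twist}.
\end{proof}

\begin{remark}\label{rem:limits}
The degree of $\Delta$ matters in Proposition \ref{prop:cubic}, where it ensures that $G$ has two generators. If $\Delta$ had another root $\alpha'$, we would also have to count the primes dividing $\alpha'^a-1$ as bad. We are unable to bound their multiplicities in $\alpha^a-1$, and we leave Question \ref{question} open for such knots.
\end{remark}

\section{The figure-eight knot}\label{sec:eight}

For the figure-eight knot, an elementary inequality can replace the height argument in a range of slopes. Let $L_a$ be the $a$-th Lucas number, so that $L_1=1$, $L_2=3$ and $L_{a+2}=L_{a+1}+L_a$.

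\begin{theorem}\label{thm:eight}
Let $K$ be the figure-eight knot. Suppose that
\begin{enumerate}
\item $a>4|b|>0$,
\item $\gcd(a,6b)=\gcd(b,L_a)=1$.
\end{enumerate}
Then there is a Calegari--Dunfield tower over $M_{a,b}$. In particular, there is one over $M_{a,1}$ for every $a\geq5$ prime to $6$.
\end{theorem}

We set up some notation for the proof. These surgeries are hyperbolic \cite[Chapter 4]{Thu}. Let $\Lambda$ be the free group on $x,y$, and let $\sigma$ be the automorphism with $\sigma(x)=yx$ and $\sigma(y)=x$. It inverts $\lambda=xyx^{-1}y^{-1}$. The fibration of the knot complement gives
\[
\Gamma=\langle x,y,\mu\mid\mu x\mu^{-1}=xyx,\ \mu y\mu^{-1}=yx\rangle=\Lambda\rtimes_{\sigma^2}\langle\mu\rangle,
\]
with meridian $\mu$ and longitude $\lambda$. Let $\Pi$ be the image of $\Lambda$ in $\pi_{a,b}$. It is normal of index $a$ and is generated by two elements. We keep the assumptions of the theorem.

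\begin{lemma}\label{lem:eight1}
The group $\Pi$ is residually $p$ for some prime $p\geq7$ dividing $L_a$.
\end{lemma}

\begin{proof}
Lift the holonomy to $\Gamma\to\SL_2(\C)$. Its traces are algebraic, by rigidity. The relations give $\tr xy=\tr y$ and $\tr x=\tr xyx=\tr x\,\tr y-\tr y$. We may thus write
\[
\tr x=1+z,\qquad\tr y=\tr xy=1+z^{-1},\qquad s=1+z+z^{-1}.
\]
The trace identity for a commutator gives $\tr\lambda=s^2-s-4$. The restriction to $\Lambda$ is irreducible, so $\tr\lambda\neq2$ and $z\neq1$.

The relations also give $x=y^{-1}\mu y\mu^{-1}$ and $\mu y=x^{-1}\mu x$. The same identity then yields $\tr x=(\tr y)^2+(2-\tr y)(\tr\mu)^2-2$. As $z\neq1$, this simplifies to $(\tr\mu)^2=s+2$. With $u=m^2$ and $\ell$ as before, we therefore have
\begin{equation}\label{eq:eight}
u+u^{-1}=s,\qquad\ell+\ell^{-1}=s^2-s-4,\qquad u^a\ell^{2b}=1.
\end{equation}

We claim that $|s-3|>1$ in every complex embedding. Define $g(\xi+\xi^{-1})=\bigl|\log|\xi|\bigr|$ for $\xi\in\C^\times$. Then $4\cosh g(q)=|q-2|+|q+2|$ for all $q\in\C$, and $g(s^2-2)=2g(s)$. Suppose that $|s-3|\leq1$ in some embedding. Then $|s+2|\leq|s|+2\leq|s|^2$ and $|s+1|\leq|s+2|$, so
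\begin{align*}
4\cosh g(s^2-s-4)&=|s-3||s+2|+|s-2||s+1|\\
&\leq|s|^2+|s^2-4|=4\cosh g(s^2-2).
\end{align*}
By \eqref{eq:eight}, it follows that $a\,g(s)=2|b|\,g(s^2-s-4)\leq4|b|\,g(s)$. Since $a>4|b|$, we get $g(s)=0$. Hence $s\in[-2,2]$, which forces $s=2$. So the holonomy of $\mu$ is parabolic or trivial. Both are impossible, as $M_{a,b}$ is closed and $\mu$ normally generates $\Gamma$. This proves the claim.

Let $f\in\Z[T]$ be the primitive minimal polynomial of $z$, with leading coefficient $f_0$. Since $s-3=(z-1)^2/z$, the claim gives $f(1)^2>|f_0f(0)|\geq1$. Choose a prime $p$ dividing $f(1)$. The Newton polygon of $f(1+T)$ shows that $z\equiv1$ under some embedding into $\overline\Q_p$.

By \eqref{eq:eight}, we then have $\ell\equiv1$, $u+u^{-1}\equiv3$ and $u^a\equiv1$. So $L_{2a}\equiv u^a+u^{-a}\equiv2$. As $a$ is odd, $L_{2a}-2=L_a^2$, and therefore $p\mid L_a$. For $a$ prime to $6$, the number $L_a$ is prime to $30$, so $p\geq7$. Finally, $\tr x\equiv\tr y\equiv\tr xy\equiv2$. All traces on $\Lambda$ are thus integral and congruent to $2$, and Lemma \ref{lem:res} applies.
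\end{proof}

\begin{lemma}\label{lem:eight2}
If $p\geq5$ is a prime dividing $L_a$, then $\gamma_3(\Pi)\subset\Pi^p\gamma_4(\Pi)$.
\end{lemma}

\begin{proof}
Let $\bar\Lambda=\Lambda/\Lambda^p\gamma_4(\Lambda)$. Its lower central quotients are $V_1=\F_p^2$, $V_2=\wedge^2V_1$ and $V_3=V_1\otimes V_2$. The characteristic polynomials of $\sigma$ on them are
\[
T^2-T-1,\qquad T+1,\qquad T^2+T-1.
\]
The first is coprime to the other two over $\F_p$. So there is no non-zero $\sigma$-equivariant map from $V_1$ to $V_2$ or to $V_3$.

On $V_1$, the map $\sigma^a$ has trace $L_a=0$ and determinant $-1$. Hence $\sigma^{2a}$ is trivial on $V_1$. Suppose that $\sigma^{2a}$ is trivial modulo $\gamma_i(\bar\Lambda)$, where $i$ is $2$ or $3$. Then $g\mapsto\sigma^{2a}(g)g^{-1}$ induces a $\sigma$-equivariant linear map $V_1\to V_i$, which must vanish. It follows that $\sigma^{2a}$ is trivial on $\bar\Lambda$.

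In $\pi_{a,b}$ we have $\lambda^{-b}=\mu^a$, so conjugation by $\lambda^{-b}$ on $\Pi$ is induced by $\sigma^{2a}$. Therefore $\lambda^b$ is central in $\Pi/\Pi^p\gamma_4(\Pi)$. Since $p\nmid b$, so is $\lambda=[x,y]$. This quotient thus has class at most two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eight}]
Let $p$ be the prime given by Lemma \ref{lem:eight1}. By that lemma and Lemma \ref{lem:eight2}, the group $\Pi$ satisfies both assumptions of Proposition \ref{prop:criterion}.
\end{proof}

\begin{example}
We have $L_5=11$, $L_7=29$ and $L_{11}=199$, and all three are prime. So the $5$-, $7$- and $11$-surgeries on the figure-eight knot have Calegari--Dunfield towers which begin with the maximal abelian cover and continue with covers of $p$-power degree, for $p=11$, $29$ and $199$ respectively.
\end{example}

\end{document}
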